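\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}{Definition}

\newcommand{\mue}{\mu_E}
\newcommand{\dmue}{d_{\mue}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ttag}{\mathbf{t}}
\newcommand{\htag}{\mathbf{h}}
\newcommand{\rtag}{\mathbf{r}}
\newcommand{\utag}{\mathbf{u}}

\begin{document}

\title{A short proof that path counts determine\\ tree-child semidirected networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Semidirected phylogenetic networks describe reticulate evolution when the
position of the root is unknown. Maxfield, Xu and An\'e represented such a
network by the numbers of paths from its edges to its leaves, and proved that
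comparing these representations gives a distance between tree-child networks.
We give a short proof of their theorem in its full generality, using no
outside result. Directing every undirected edge towards its lexicographically
smaller vector of path counts is a valid way to root the network. Once the
nodes are sorted by their vectors, the number of paths from a node to a later
one is a minimum of coordinates. The network is then obtained by inverting a
triangular matrix.
\end{abstract}

\section{Introduction}

\IEEEPARstart{P}{hylogenetic} networks record the ancestry of species whose
lineages have merged as well as split. Genetic data often leave the root of
such a network undetermined, along with the direction of some edges
\cite{SA16,Banos19}. What is estimated is then a semidirected network, and
estimates have to be compared without knowing where they are rooted.

For rooted networks, Cardona, Rossell\'o and Valiente \cite{CRV09} assigned to
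each node a $\mu$-vector, which counts its paths to each leaf. They showed
that these vectors distinguish tree-child networks from one another. Variants
of their representation distinguish several classes of orchard networks
\cite{BESS21,CPRM24,RIM24}. Maxfield, Xu and An\'e \cite{MXA24} introduced an
edge-based version $\mue$ for semidirected networks, and a dissimilarity
$\dmue$ that generalizes the Robinson--Foulds distance \cite{RF81}. Their main
theorem is that $\dmue$ is a distance on tree-child semidirected networks. It
allows several roots, parallel edges and nodes of any degree.

The proof in \cite{MXA24} develops four results on how the vectors of
undirected edges and of roots compare in the coordinatewise partial order.
These justify a first algorithm, which finds the node vectors of some rooting.
The reconstruction theorem of \cite{CRV09} is then invoked to build that
rooting, and a second algorithm locates the edges to be undirected. More
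recently, Ribas, Pons and An\'e \cite{RPA26} obtained a distance on
semidirected orchard networks by reducing cherries of eight types. Their
theorem concerns binary networks and a richer representation, so it does not
contain that of \cite{MXA24}. We know of no other proof of the latter.

In this work, we prove the theorem of \cite{MXA24} from two short
observations. The first is a formula for the number of paths between two nodes
of a rooted tree-child network, in terms of their $\mu$-vectors
(Lemma~\ref{lem:min}). It gives the adjacency matrix in closed form, and takes
the place of the rooted reconstruction theorem. The second is that each
undirected edge can be directed on its own, towards the smaller of its two
vectors in lexicographic order (Proposition~\ref{prop:canonical}). This takes
the place of the comparability results. Neither step needs an induction on the
network.

Several ingredients are borrowed. The definitions, the plan of passing through
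a rooting, and the preliminary Propositions~\ref{prop:partners}
and~\ref{prop:welldefined} come from \cite{MXA24}; we prove both propositions
again to keep the argument self-contained. Lemma~\ref{lem:min} is a counting
version of the ancestry criterion in \cite[Lemma~5]{CRV09}, and rests on the
same property of tree paths \cite[Lemma~1]{CRV09}. Sorting nodes by their
vectors also goes back to \cite{CRV09}. The relation between the path-count
matrix and the adjacency matrix is classical, and Willson \cite{Willson15} used
the former, under the name of inheritance matrix, to compare rooted networks.
Finally, Proposition~\ref{prop:canonical} adapts the familiar argument that
locates the centroid of a tree \cite{Jordan69} by comparing the two sides of
each edge.

\section{Basic definitions}

We work in the setting of \cite{MXA24}. Graphs are finite and may have
parallel edges. A path is a directed path, possibly of length $0$, and paths
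that use different parallel edges are different.

\begin{defn}[\textbf{semidirected graph, orientation}]
A \emph{semidirected graph} $N$ has a node set $V$, a set $E_U$ of undirected
edges, written $uv$, and a set $E_D$ of directed edges, written $(u,v)$. The
edge $(u,v)$ \emph{leaves} $u$ and \emph{enters} its \emph{child} $v$. A node
entered by two or more directed edges is a \emph{hybrid node}, and these edges
are \emph{hybrid edges}. All other nodes and edges are \emph{tree nodes} and
\emph{tree edges}. An \emph{orientation} of $N$ is obtained by giving a
direction to every edge of $E_U$. We call $N$ \emph{acyclic} if all of its
orientations are directed acyclic graphs (DAGs).
\end{defn}

In a DAG, a \emph{root} is a node of in-degree $0$ and a \emph{leaf} is a node
of out-degree $0$. The DAG is \emph{tree-child} if each non-leaf node has a
tree node among its children. We fix an ordered list $\cL$ of distinct labels.
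An \emph{$\cL$-DAG} is a DAG with a bijection between its leaves and $\cL$,
and we identify each leaf with its label.

\begin{defn}[\textbf{rooted partner, network, tree-child}]
A \emph{rooted partner} of an acyclic semidirected graph $N$ is an orientation
with the same hybrid edges as $N$. If there is one, $N$ is a \emph{network}.
It is an \emph{$\cL$-network} if all its rooted partners have the same leaves,
and these are bijectively labeled by $\cL$. A network is \emph{strongly
tree-child} if every rooted partner is tree-child, and \emph{weakly
tree-child} if at least one is.
\end{defn}

\begin{defn}[\textbf{undirected and root components}]
The \emph{undirected components} of a network are the connected components of
$(V,E_U)$, single nodes included. Those that no directed edge enters are the
\emph{root components}.
\end{defn}

By acyclicity, no directed edge lies on a closed walk that respects the
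directions in $E_D$. So the undirected components are the classes of mutually
reachable nodes, and the root components are the classes that cannot be
reached from another. This is how they are introduced in \cite{MXA24}.

\section{Properties of rooted partners}

\begin{prop}\label{prop:partners}
Let $N$ be an acyclic semidirected graph.
\begin{enumerate}
\item An orientation $G$ of $N$ is a rooted partner if and only if each edge
of $E_U$ is, in $G$, the only edge entering its child.
\item If $N$ is a network, its rooted partners are obtained by directing each
undirected component $T$, which is a tree, away from one of its nodes $s_T$.
In root components, the nodes $s_T$ can be chosen freely and become the roots.
In every other component, $s_T$ is the same for all rooted partners.
\end{enumerate}
\end{prop}

\begin{proof}
If the condition in part 1 fails, an edge of $E_U$ has become hybrid. If it
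holds, the edges of $E_U$ are still tree edges and the child of each edge of
$E_D$ keeps its in-degree, so no edge changes type.

For part 2, $T$ is a tree because $N$ is acyclic. In a rooted partner, the
$|V(T)|-1$ edges of $T$ have distinct children by part 1. One node $s_T$ is
left over, and $T$ is directed away from it. Again by part 1, an edge of $E_D$
can enter $T$ only at $s_T$. This determines $s_T$ unless $T$ is a root
component. In that case, every choice of $s_T$ meets the condition of part 1
and makes $s_T$ a root.
\end{proof}

Part 2 allows the following definition.

\begin{defn}[\textbf{completion, isomorphism}]
The \emph{completion} $\cC(N)$ of a network $N$ is obtained by giving each
undirected edge outside the root components the direction it has in all rooted
partners. We call $N$ \emph{complete} if $N=\cC(N)$. Two $\cL$-networks are
\emph{phylogenetically isomorphic}, written $N_1\cong N_2$, if there is a
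label-preserving isomorphism of semidirected graphs between their completions.
\end{defn}

In $\cC(N)$, a directed edge enters every node outside the root components of
$N$. So $\cC(N)$ has the same root components as $N$, and by
Proposition~\ref{prop:partners} it is a network with the same rooted partners.

\section{Vectors and reconstruction}

For a node $v$ of an $\cL$-DAG $G$, let $\mu_\ell(v)$ be the number of paths
from $v$ to the leaf $\ell$. The \emph{$\mu$-vector} of $v$ is
$\mu(v)=\mu(v,G)=(\mu_\ell(v))_{\ell\in\cL}$. It is nonzero, and if $v$ is not
a leaf then it is the sum of $\mu(w)$ over all edges $(v,w)$ leaving $v$. We
compare vectors in the lexicographic order $\preceq$, which is total. For every
edge $(v,w)$ we then have
\begin{equation}\label{eq:mono}
  \mu(w)\preceq\mu(v),
\end{equation}
with equality only if no other edge leaves $v$.

Part~\ref{sec:rep} recalls the edge-based representation.
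Part~\ref{sec:tc} contains our two observations, and part~\ref{sec:rec}
combines them.

\subsection{The edge-based representation}\label{sec:rep}

\begin{prop}\label{prop:welldefined}
Let $N$ be a complete $\cL$-network.
\begin{enumerate}
\item All rooted partners $G$ in which a given edge is directed as $(u,v)$
give the same vector $\mu(v,G)$. We denote it by $\mu_d(u,v)$.
\item For a root component $T$, the $\mu$-vector of the root $s_T$ is the same
in all rooted partners. We denote it by $\mu_r(T)$. If $uv$ is an edge of $T$,
then
\begin{equation}\label{eq:sum}
  \mu_r(T)=\mu_d(u,v)+\mu_d(v,u).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
As in \cite{RPA26}, we describe the paths within $N$ itself. For a node $x$,
let $S(x)$ consist of the directed edges of $N$ leaving $x$ and the undirected
edges incident to $x$. By Proposition~\ref{prop:partners}(1), the set of edges
leaving $x$ in a rooted partner is $S(x)$ if $x$ is a root, and
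$S(x)\setminus\{e\}$ if an edge $e$ enters $x$. Hence the paths that start at
a given root, or that follow on from a given edge in a given direction, do not
depend on the partner. This proves part 1, and part 2 when $T$ is a single
node.

Now let $uv$ be an edge of $T$ and let $s_T=u$. The paths from $u$ are those
that begin with $(u,v)$, together with those that would follow on from
$(v,u)$. So the $\mu$-vector of the root is $\mu_d(u,v)+\mu_d(v,u)$. By
symmetry we get the same vector when $s_T=v$, and part 2 follows because $T$
is connected.
\end{proof}

\begin{defn}[\textbf{edge-based $\mu$-representation}]
For a complete $\cL$-network $N$, the multiset $\mue(N)$ has the following
entries, in which $\ttag$, $\htag$ and $\rtag$ are tags:
\begin{itemize}
\item $\{(\mu_d(u,v),\ttag)\}$ for each directed tree edge $(u,v)$;
\item $\{(\mu_d(u,v),\htag)\}$ for each hybrid edge $(u,v)$;
\item $\{(\mu_d(u,v),\ttag),(\mu_d(v,u),\ttag)\}$ for each undirected edge
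$uv$;
\item $\{(\mu_r(T),\rtag)\}$ for each root component $T$.
\end{itemize}
For any other $\cL$-network, $\mue(N)=\mue(\cC(N))$.
\end{defn}

\subsection{Two properties of tree-child networks}\label{sec:tc}

We first show that the path counts to leaves give the path counts to the other
nodes.

\begin{lem}\label{lem:min}
Let $v$ and $w$ be nodes of a tree-child $\cL$-DAG, such that $v$ is hybrid or
is not a proper descendant of $w$. Then the number of paths from $v$ to $w$ is
\begin{equation}\label{eq:min}
  p(v,w)=\min\{\mu_\ell(v) : \ell\in\cL,\ \mu_\ell(w)>0\}.
\end{equation}
\end{lem}

\begin{proof}
Let $q$ be a path from $w$ to a leaf $\ell$. Appending $q$ maps the paths from
$v$ to $w$ injectively to paths from $v$ to $\ell$, so
$p(v,w)\le\mu_\ell(v)$.

Now choose $q$ by starting at $w$ and moving to a tree child until a leaf
$\ell$ is reached. Each node of $q$ after $w$ is entered by only one edge, and
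differs from $v$ by hypothesis. A path from $v$ to $\ell$, read backwards,
must therefore retrace all of $q$. For this leaf, $p(v,w)=\mu_\ell(v)$.
\end{proof}

Two known facts (see \cite{CRV09,CPRM24}) are special cases.

\begin{cor}\label{cor:two}
In a tree-child $\cL$-DAG, every $\mu$-vector has a coordinate equal to $1$,
and distinct hybrid nodes have distinct $\mu$-vectors.
\end{cor}

\begin{proof}
The first claim is \eqref{eq:min} with $v=w$. If $v$ and $w$ are hybrid and
$\mu(v)=\mu(w)$, then \eqref{eq:min} gives $p(v,w)>0$ and $p(w,v)>0$, so $v=w$
by acyclicity.
\end{proof}

Next, we single out a rooted partner by a rule that looks at one entry of
$\mue(N)$ at a time.

\begin{prop}\label{prop:canonical}
Let $N$ be a complete, weakly tree-child $\cL$-network. Then
$\mu_d(u,v)\neq\mu_d(v,u)$ for every undirected edge $uv$. Moreover, directing
each undirected edge as $(u,v)$, where $\mu_d(u,v)\prec\mu_d(v,u)$, gives a
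rooted partner of $N$. We denote it by $N^*$.
\end{prop}

\begin{proof}
By \eqref{eq:sum}, $\mu_d(u,v)+\mu_d(v,u)$ is the $\mu$-vector of a root in a
tree-child partner. It has a coordinate equal to $1$ by
Corollary~\ref{cor:two}, so its two terms differ.

As $N$ is complete, no directed edge enters an endpoint of an undirected edge.
By Proposition~\ref{prop:partners}(1), it is then enough to show that two
undirected edges $uv$ and $wv$ are never both directed towards $v$. A partner
with root $u$ contains $(u,v)$ and $(v,w)$, so $\mu_d(v,w)\preceq\mu_d(u,v)$
by \eqref{eq:mono}. Likewise $\mu_d(v,u)\preceq\mu_d(w,v)$. If both edges were
directed towards $v$, we would get the contradiction
\begin{align*}
  \mu_d(u,v)&\prec\mu_d(v,u)\preceq\mu_d(w,v)\\
            &\prec\mu_d(v,w)\preceq\mu_d(u,v).\qedhere
\end{align*}
\end{proof}

\subsection{Reconstructing the network}\label{sec:rec}

Algorithm~\ref{alg} lists the nodes of $N^*$ and computes its adjacency
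matrix. A fourth tag $\utag$ marks the nodes whose incoming edge is undirected
in $N$. The Appendix works through an example.

\begin{algorithm}[H]
\caption{Recover a complete, strongly tree-child $\cL$-network $N$ from
$\mue(N)$}\label{alg}
\begin{algorithmic}[1]
\STATE\label{ln:keys} replace each entry $\{(x,\ttag),(y,\ttag)\}$ with
$x\prec y$ by $(x,\utag)$, and each other entry by its only element; keep a
single copy of each element tagged $\htag$
\STATE\label{ln:sort} sort the result in nonincreasing order as
$(x^1,\tau_1),\dots,(x^k,\tau_k)$, comparing vectors first and breaking ties
by $\rtag>\htag>\utag>\ttag$
\STATE\label{ln:P} $P_{ij}\gets\min\{x^i_\ell : x^j_\ell>0\}$ if $i\le j$, and
$P_{ij}\gets 0$ if $i>j$
\STATE\label{ln:A} form the graph on $\{1,\dots,k\}$ with $(I-P^{-1})_{ij}$
edges from $i$ to $j$
\STATE\label{ln:end} give each leaf $j$ the label $\ell$ for which
$x^j_\ell=1$, and undirect the edge entering each node $j$ with $\tau_j=\utag$
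\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of correctness of Algorithm~\ref{alg}]
By Proposition~\ref{prop:canonical}, $N^*$ is a rooted partner of $N$, hence
tree-child. Tag its roots by $\rtag$ and its hybrid nodes by $\htag$. Tag each
remaining node by $\utag$ or $\ttag$, according to whether its incoming edge is
undirected or directed in $N$. The \emph{key} of a node $v$ is the pair formed
by $\mu(v,N^*)$ and its tag.

Line~\ref{ln:keys} turns the entry of each root component into the key of its
root, and the entry of each edge into the key of its child in $N^*$. Each tree
node is thus listed once. Each hybrid node is also listed once after copies
are removed, since distinct hybrid nodes have distinct keys by
Corollary~\ref{cor:two}.

We claim that keys never increase along an edge $(v,w)$ of $N^*$. By
\eqref{eq:mono}, we may assume that $\mu(v)=\mu(w)$. Then $w$ is the only
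child of $v$, so it is a tree node, tagged $\ttag$ or $\utag$. The tag $\ttag$
is the smallest. If $w$ is tagged $\utag$, then $v$ lies in a root component
of $N$ and is tagged $\utag$ or $\rtag$. This proves the claim.

Number the nodes $v_1,\dots,v_k$ by nonincreasing key, breaking ties by a
topological order of $N^*$. Then $v_i$ has the key $(x^i,\tau_i)$ of
line~\ref{ln:sort}, and by the claim every edge goes from a smaller to a
larger index. Hence $P_{ij}=p(v_i,v_j)$: both sides vanish if $i>j$, and
Lemma~\ref{lem:min} applies if $i\le j$.

Let $A_{ij}$ be the number of edges from $v_i$ to $v_j$. Classifying the paths
of positive length by their first edge gives $P=I+AP$. So $P$ is invertible
and $A=I-P^{-1}$, which means that line~\ref{ln:A} builds $N^*$. The
$\mu$-vector of a leaf is the unit vector of its label, and the undirected
edges of $N$ are those that enter a node tagged $\utag$. Therefore
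line~\ref{ln:end} gives $N$.
\end{proof}

\begin{thm}[{\cite[Theorem~1]{MXA24}}]\label{thm:encode}
Two strongly tree-child $\cL$-networks are phylogenetically isomorphic if and
only if they have the same edge-based $\mu$-representation.
\end{thm}

\begin{proof}
Call the networks $N_1$ and $N_2$. An isomorphism between their completions
preserves rooted partners and path counts, and hence $\mue$. Conversely, the
completions are strongly tree-child, so if $\mue(N_1)=\mue(N_2)$ then both are
isomorphic to the output of Algorithm~\ref{alg} on this multiset.
\end{proof}

\section{The edge-based $\mu$-distance}

\begin{defn}[\textbf{edge-based $\mu$-dissimilarity}]
For $\cL$-networks $N_1$ and $N_2$, let
\[
  \dmue(N_1,N_2)=|\mue(N_1)\,\triangle\,\mue(N_2)|,
\]
where $\triangle$ is the symmetric difference of multisets.
\end{defn}

The main theorem follows.

\begin{thm}[{\cite[Theorem~2]{MXA24}}]\label{thm:distance}
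On strongly tree-child $\cL$-networks, taken up to phylogenetic isomorphism,
$\dmue$ is a distance.
\end{thm}

\begin{proof}
Let $m_i(z)$ be the multiplicity of the entry $z$ in $\mue(N_i)$. Then
$\dmue(N_1,N_2)=\sum_z|m_1(z)-m_2(z)|$. This is nonnegative and symmetric, and
satisfies the triangle inequality term by term. It vanishes exactly when
$\mue(N_1)=\mue(N_2)$, which by Theorem~\ref{thm:encode} means
$N_1\cong N_2$.
\end{proof}

\section{Conclusion and extensions}

A strongly tree-child network is recovered from its edge-based
$\mu$-representation by sorting vectors, taking minima and inverting a
triangular matrix. Multiple roots, parallel edges and hybrid leaves need no
separate treatment, and nodes of out-degree $1$ are handled by the order on
tags.

The proof uses the tree-child property of only one rooted partner, $N^*$.
Theorems~\ref{thm:encode} and~\ref{thm:distance} therefore hold on the class
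of all weakly tree-child $\cL$-networks $N$ for which $\cC(N)^*$ is
tree-child. This class depends on the order of $\cL$, and contains networks
that are not strongly tree-child. For example, take $\cL=(a,b)$, an undirected
edge $uv$, two parallel edges $(u,w)$, and the edges $(w,a)$ and $(v,b)$. Here
$\mu_d(u,v)=(0,1)\prec(2,0)=\mu_d(v,u)$. So $N^*$ has root $u$ and is
tree-child, whereas the partner with root $v$ is not. Some restriction is
necessary, since \cite{MXA24} exhibits two non-isomorphic weakly tree-child
networks with the same representation.

The rooting step is more general still. The second half of the proof of
Proposition~\ref{prop:canonical} applies to every complete $\cL$-network in
which the two vectors of each undirected edge differ. It may thus help to
transfer other encoding results from rooted to semidirected networks.

\appendix[Example of the reconstruction]

Let $\cL=(a,b,c)$, and let $N$ have the undirected edge $uv$ and the directed
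edges $(u,a)$, $(v,b)$, $(u,w)$, $(v,w)$ and $(w,c)$. This network is complete
and strongly tree-child. Writing vectors as strings of digits, the entries of
$\mue(N)$ are
\begin{gather*}
\{(100,\ttag)\},\quad\{(010,\ttag)\},\quad\{(001,\ttag)\},\\
\{(001,\htag)\},\quad\{(001,\htag)\},\\
\{(011,\ttag),(101,\ttag)\},\quad\{(112,\rtag)\}.
\end{gather*}
Lines~\ref{ln:keys} and~\ref{ln:sort} of Algorithm~\ref{alg} produce the list
\[
(112,\rtag),\,(100,\ttag),\,(011,\utag),\,(010,\ttag),\,(001,\htag),\,(001,\ttag).
\]
Lines~\ref{ln:P} and~\ref{ln:A} then give
\[
P=\left(\begin{smallmatrix}
1&1&1&1&2&2\\
0&1&0&0&0&0\\
0&0&1&1&1&1\\
0&0&0&1&0&0\\
0&0&0&0&1&1\\
0&0&0&0&0&1
\end{smallmatrix}\right),
\qquad
I-P^{-1}=\left(\begin{smallmatrix}
0&1&1&0&1&0\\
0&0&0&0&0&0\\
0&0&0&1&1&0\\
0&0&0&0&0&0\\
0&0&0&0&0&1\\
0&0&0&0&0&0
\end{smallmatrix}\right).
\]
Line~\ref{ln:end} labels the leaves $2,4,6$ by $a,b,c$ and undirects the edge
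$(1,3)$. The result is $N$, with the nodes $1,\dots,6$ corresponding to
$u,a,v,b,w,c$.

\end{document}
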